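# The optimal modulus of continuity of the entropy of Nakada's α-continued fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tiozzo proved that the entropy $h(\alpha)$ of Nakada's $\alpha$-continued fraction map is Hölder continuous of every exponent below $1/2$ on each interval $[\delta,1]$. We show that its modulus of continuity on $[\delta,1]$ has exact order $t\log(1/t)/(\delta\log^3(1/\delta))$, uniformly for $0<t\le\delta\le1/4$, with asymptotic constant $\pi^2/6$. We also prove that $h$ is absolutely continuous on all of $[0,1]$, is real-analytic on every matching interval, and fails to be differentiable on a set of Hausdorff dimension one.

## 1. Introduction

For $0<\alpha\le1$, define $T_\alpha$ on $[\alpha-1,\alpha]$ by $T_\alpha(0)=0$ and
$$T_\alpha(x)=\frac1{|x|}-\Big\lfloor \frac1{|x|}+1-\alpha\Big\rfloor .$$
Let $h(\alpha)$ be the entropy of its absolutely continuous invariant probability measure $\mu_\alpha$. Put
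$$\omega(\delta,t)=\sup\{|h(\alpha)-h(\beta)|:\ \alpha,\beta\in[\delta,1],\ |\alpha-\beta|\le t\},\qquad g=\tfrac{\sqrt5-1}2 .$$

### Previous results

Tiozzo [T] proved that $\omega(\delta,t)\le C(\delta,s)\,t^s$ for every $s<1/2$, with no control of the dependence on $\delta$. To our knowledge this is the best modulus of continuity in the literature.

The function $h$ is known in closed form on $[g^2,1]$, by work of Nakada, of Moussa–Cassa–Marmi, and of Kraaikamp–Schmidt–Steiner (see [KSS]). It is monotone on each *matching interval*, and these intervals have full measure [NN, CT1, KSS]. Its change along a single matching interval is expressed in [NN] and [KSS, Theorem 6] through an integer, the matching index, and the invariant measure. Smoothness of $h$ on matching intervals is stated as conjectural in [T] and as unproved in [CIT]. The decay of $h$ at $0$ is known to be logarithmic [NN].

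For other families of piecewise expanding maps, the modulus $t\log(1/t)$ goes back to Keller [K], and Baladi [B] showed that it can be attained. Alves and Etubi [AE] obtain it for the entropy assuming a bounded log-Jacobian, which fails for $T_\alpha$. These results suggest the right order for fixed $\delta$. They give neither a lower bound for Nakada's family nor uniformity as $\alpha\to0$, where uniform expansion is lost.

### New results

**Theorem A.** *Let*
$$\Phi(\delta,t)=\frac{t\,\log(1/t)}{\delta\,\log^3(1/\delta)} .$$
*There is an absolute constant $C$ such that*
$$C^{-1}\Phi(\delta,t)\le\omega(\delta,t)\le C\,\Phi(\delta,t)\qquad\text{for all }0<t\le\delta\le\tfrac14 .$$
*Moreover, $\omega(\delta,t)/\Phi(\delta,t)\to\pi^2/6$ when $\delta\to0$ and $\log t/\log\delta\to\infty$.*

In particular, $h$ is locally Hölder of every exponent below $1$ on $(0,1]$, and it is not locally Lipschitz.

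Let $G(x)=\{1/x\}$ be the Gauss map, with $G(0)=0$. For $x=[0;a_1,a_2,\dots]$ write $x_k=G^kx$. The *bifurcation set* is
$$\mathcal E=\{x\in(0,1):\ x_k\ge x\text{ for all }k\}.$$
Its points are irrationals with bounded digits, so it has measure zero. The matching intervals are the components of $(0,1)\setminus\mathcal E$. For irrational $x$ put
$$D_n(x)=\sum_{k=1}^n(-1)^{k-1}(a_k-2),\qquad \tau(x)=\inf\{k\ge1:x_k<x\},$$
and for $x\notin\mathcal E$ put $D(x)=D_{\tau(x)}(x)$. This is a pointwise form of the matching index.

**Theorem B.** *With $h(0)=0$, the function $h$ is absolutely continuous on $[0,1]$, and $h'\in L^p[\delta,1]$ for all $\delta>0$ and $p<\infty$. Almost everywhere,*
$$h'=\frac6{\pi^2}\,h^2\,w\,D,$$
*where $w$ is the explicit function (7) and $\frac16\le w\le1$. As $\alpha\to0$,*
$$\frac{\pi^2}{6h(\alpha)}=\frac12\log\frac1\alpha-\frac12+O\Big(\alpha\log\frac1\alpha\Big).$$

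We claim no novelty for the leading term of this expansion.

**Theorem C.**

1. *On each matching interval $I$, the function $D$ is a constant $d(I)$, and $h|_I$ extends analytically to a neighbourhood of $\overline I$.*
2. *If $d(I)\ne0$ and $I$ has right endpoint $\eta<1$, then $h(\eta+t)-h(\eta)\sim\kappa\, t\log(1/t)$ as $t\downarrow0$, with $\kappa\neq0$ given by (12).*
3. *For each $\alpha\in(0,1)$, one of the following holds. Either $h$ is piecewise analytic near $\alpha$, with at most one corner, or the modulus of continuity of $h$ has exact order $t\log(1/t)$ on every compact neighbourhood of $\alpha$ in $(0,1]$.*
4. *The set where $h$ is not differentiable has Hausdorff dimension $1$.*

### Method and quoted results

We do not perturb transfer operators. Instead we derive an exact series for $1/h$ in terms of the Gauss map with the hole $[0,\alpha)$. The series records the parity of a backward hitting time of the hole. Dajani, Kraaikamp and Sanderson [DKS] use this parity to describe the natural extension of $T_\alpha$. The conversion between $\alpha$-expansions and regular expansions also appears in [NN, KSS].

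Besides classical facts about continued fractions [IK], we use three results.

- **(F1)** The measure $\mu_\alpha$ exists and is ergodic, and $h(\alpha)=\int\log|T_\alpha'|\,d\mu_\alpha$ [LM, T].
- **(F2)** The set $\mathcal E$ is closed in $(0,1)$. Every matching interval other than $(g,1)$ has endpoints that are periodic under $G$ ([CT1]; see [CT2, §3]).
- **(F3)** The Hausdorff dimension of the set of numbers with all digits at most $M$ tends to $1$ as $M\to\infty$ [J].

Only Theorem C uses (F2) and (F3).

**Notation.** Put
$$A(\alpha)=\frac{\pi^2}{6h(\alpha)},\qquad L(t)=\log\frac1t,\qquad d\mu=\frac{dx}{1+x}.$$
The measure $\mu$ is $G$-invariant and has mass $\log 2$. For a word $S=(b_1,\dots,b_n)$ with denominators $q_k$, let $f_S(u)=[0;b_1,\dots,b_n+u]$. Then $|f_S'(u)|=(q_n+q_{n-1}u)^{-2}$. The *cylinder* $f_S([0,1])$ has length between $1/(2q_n^2)$ and $1/q_n^2$, and
$$\prod b_i\le q_n\le\prod(b_i+1),\qquad q_n\ge2^{(n-1)/2}.$$
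In §§2–5, the constants $c,C>0$ and all implied constants are absolute.

## 2. A Markov chain

For $y\in[0,1]$, let $\mathbb P_y$ be the probability measure $(1+y)(1+xy)^{-2}dx$ on $[0,1]$. Its density is at most $2$, and $\mathbb P_0$ is Lebesgue measure. For integers $b\ge1$,
$$\mathbb P_y(a_1\ge b)=\frac{1+y}{b+y}\in\Big[\frac1b,\frac2{b+1}\Big].\tag{1}$$

Put $y_0=y$ and $y_k=1/(a_k(x)+y_{k-1})$. A change of variables shows that, given $a_1,\dots,a_k$, the point $x_k$ has law $\mathbb P_{y_k}$. So $(y_k)$ is a Markov chain with transition operator
$$Uf(y)=\sum_{b\ge1}\frac{1+y}{(b+y)(b+1+y)}\,f\Big(\frac1{b+y}\Big).$$
This is also the transfer operator of $G$ with respect to $\mu$. Hence $U$ preserves $\mu$-integrals, and we have:

> **(R)** Under $\mu$, given $x_i=s$, the reversed orbit $(x_{i-1},\dots,x_0)$ has the law of $(y_1,\dots,y_i)$ under $\mathbb P_s$.

The next lemma is classical [IK, Ch. 2]. We write $\operatorname{var}$ for total variation on $[0,1]$.

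**Lemma 1.** *$U$ maps monotone functions to monotone functions, and $\operatorname{var}Uf\le\frac12\operatorname{var}f$ for real $f$.*

*Proof.* Let $f$ be nondecreasing. By (1), the law of $a_1+y$ under $\mathbb P_y$ increases stochastically with $y$. So $Uf$ is nonincreasing, and
$$\operatorname{var}Uf=Uf(0)-Uf(1)=\frac{f(1)}2-\sum_{b\ge2}\frac{f(1/b)}{b(b+1)}\le\frac{f(1)-f(0)}2 .$$
The Jordan decomposition gives the general case. ∎

Fix $\alpha\in(0,1]$. Put $N=\lfloor1/\alpha\rfloor$, $\chi=\mathbf 1_{[\alpha,1]}$, $U_\alpha f=U(\chi f)$ and
$$\ell=\inf\{k\ge1:y_k<\alpha\}.$$
If $a_k\ge N+1$ then $y_k<\alpha$, and if $y_k<\alpha$ then $a_k\ge N$. So (1) gives
$$\frac{\mathbb P_y(\ell>j)}{N+1}\le\mathbb P_y(\ell=j+1)\le\frac{2\,\mathbb P_y(\ell>j)}{N+1}.\tag{2}$$
In particular,
$$U_\alpha^j1(y)=\mathbb P_y(\ell>j)\le\Big(\frac N{N+1}\Big)^j.\tag{3}$$
Define
$$V_\alpha(y)=\mathbb P_y(\ell\text{ is odd})=\sum_{j\ge0}(-1)^jU_\alpha^j1(y).$$
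It satisfies $V_\alpha=1-U(\chi V_\alpha)$.

**Lemma 2.** *On $[0,1]$ we have $\frac13\le V_\alpha\le1$ and $|V_\alpha-\frac12|\le9\alpha$.*

*Proof.* Write $V=V_\alpha$. By (2), $\mathbb P_y(\ell=2i+2)\le2\,\mathbb P_y(\ell=2i+1)$. Summing over $i$ gives $1-V\le2V$, which proves the first claim.

The partial sums $V^{(n)}$ of the series take values in $[0,1]$ and satisfy $V^{(n+1)}=1-U(\chi V^{(n)})$. By Lemma 1,
$$\operatorname{var}V^{(n+1)}\le\tfrac12(\operatorname{var}V^{(n)}+1).$$
Since $V^{(0)}=1$, it follows that $\operatorname{var}V\le1$.

Put $r=(1-\chi)V$, so that $\operatorname{var}r\le2$ and
$$V=1-UV+Ur.\tag{4}$$
Write $r=r_1-r_2$, where each $r_i$ is nonincreasing and vanishes on $[\alpha,1]$, and $r_1(0)+r_2(0)\le2$. Each $Ur_i$ is monotone, and by (2),
$$0\le Ur_i(y)\le r_i(0)\,\mathbb P_y(\ell=1)\le2\alpha\,r_i(0).$$
Thus $\operatorname{var}Ur\le4\alpha$. Now (4) gives $\operatorname{var}V\le\frac12\operatorname{var}V+4\alpha$, so $\operatorname{var}V\le8\alpha$.

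Integrating (4) gives $2\int V\,d\mu=\log2+\int r\,d\mu$. So the $\mu$-average of $V$ lies in $[\frac12,\frac12+\alpha]$, and the second claim follows. ∎

## 3. Formulas for the entropy and its derivative

Let $c_\alpha(x)=1$ for $x<\alpha$ and $c_\alpha(x)=a_1(x)$ for $x\ge\alpha$. Put
$$F_j(\alpha)=\int_{\{x_0,\dots,x_j\ge\alpha\}}(a_{j+1}(x)-2)\,d\mu(x).$$

**Proposition 3.** *For every $\alpha\in(0,1]$,*
$$A(\alpha)=\int c_\alpha V_\alpha\,d\mu=\log2+\sum_{j\ge0}(-1)^jF_j(\alpha).\tag{5}$$

*Proof.* Reduction modulo $1$ conjugates $T_\alpha$ on $[\alpha-1,\alpha)$ to the map $R$ of $[0,1)$ given by
$$R(x)=G(x)\quad(x<\alpha),\qquad R(x)=G(1-x)\quad(x\ge\alpha).$$
Discard the rationals and the countably many points that are $PGL_2(\mathbb Z)$-equivalent to $\alpha$.

If $a_1\ge2$, then $G(1-x)=[0;a_1-1,a_2,\dots]>x$. If $a_1=1$, then $G(1-x)=G^2x$. Hence $R^{a_1(x)}=G^2$ near each remaining point $x\ge\alpha$.

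Define
$$v_0=1,\qquad v_{k+1}=1-\chi(x_k)v_k,\qquad n_k=\sum_{i<k}v_i\,c_\alpha(x_i).$$
Suppose $v_k=1$. If $x_k<\alpha$, then $v_{k+1}=1$ and $n_{k+1}=n_k+1$. If $x_k\ge\alpha$, then $v_{k+1}=0$, $v_{k+2}=1$ and $n_{k+2}=n_k+a_1(x_k)$. By induction, $R^{n_k}=G^k$ near $x$ for each of the infinitely many $k$ with $v_k=1$.

Solving the recursion gives
$$v_i=\sum_{j=0}^i(-1)^j\chi(x_{i-j})\cdots\chi(x_{i-1}),$$
where the empty product is $1$. The products are nonincreasing in $j$. So for $i\ge J$, the sum over $j\le J$ bounds $v_i$ from above if $J$ is even, and from below if $J$ is odd.

Multiply these bounds by $c_\alpha(x_i)$, which is positive and bounded, and apply Birkhoff's theorem for $G$. By (R),
$$\int\chi(x_0)\cdots\chi(x_{j-1})\,c_\alpha(x_j)\,d\mu=\int c_\alpha\,U_\alpha^j1\,d\mu.$$
Letting $J\to\infty$ and using (3), we get
$$\frac{n_k}k\to\frac1{\log2}\int c_\alpha V_\alpha\,d\mu\qquad\text{for a.e. }x.$$

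Also $\frac1k\log|(G^k)'(x)|\to\pi^2/(6\log2)$ almost everywhere. By (F1), $\frac1n\log|(R^n)'(x)|\to h(\alpha)$ on a set of positive Lebesgue measure. Comparing the three limits along the $k$ with $v_k=1$ gives the first equality in (5).

For the second, write $c_\alpha=1+\chi+\chi\cdot(a_1-2)$. Integrating $V_\alpha+U(\chi V_\alpha)=1$ gives $\int(1+\chi)V_\alpha\,d\mu=\log2$. By (R), $\int\chi\cdot(a_1-2)\,U_\alpha^j1\,d\mu=F_j(\alpha)$. ∎

For example, if $\alpha>g$ then only $F_0$ contributes, and (5) gives Nakada's value $A(\alpha)=\log(1+\alpha)$.

With $N=\lfloor1/\alpha\rfloor$ we have
$$\int c_\alpha\,d\mu=\mu[0,\alpha)+\sum_{b=1}^N\mu[\alpha,1/b]=\log(N+1)-(N-1)\log(1+\alpha)=L(\alpha)-1+O(\alpha).$$
Lemma 2 and (5) therefore give $A\ge\frac13\log2$ and, on $(0,1]$,
$$A(\alpha)=\tfrac12L(\alpha)-\tfrac12+O\big(\alpha(1+L(\alpha))\big),\qquad A(\alpha)\asymp1+L(\alpha).\tag{6}$$

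Now define
$$w(s)=\frac{V_s(s)}{1+s}.\tag{7}$$
By Lemma 2, $\frac16\le w\le1$ and $w(s)=\frac12+O(s)$.

**Proposition 4.** *For $0<\alpha<\beta\le1$, the function $wD$ is integrable on $[\alpha,\beta]$, and*
$$A(\alpha)-A(\beta)=\int_\alpha^\beta w(s)D(s)\,ds.$$

*Proof.* The difference $F_j(\alpha)-F_j(\beta)$ is the $\mu$-integral of $a_{j+1}-2$ over the set where $\min(x_0,\dots,x_j)\in[\alpha,\beta)$. For almost every $x$ the minimum is attained at a single index $i$. Split the integral according to $i$, put $k=j-i$, and condition on $s=x_i$.

By (R), the earlier points are all at least $s$ with conditional probability $(U_s^i1)(s)$. The later points are all at least $s$ exactly when $\tau(s)>k$. Thus
$$F_j(\alpha)-F_j(\beta)=\sum_{i+k=j}\int_\alpha^\beta(U_s^i1)(s)\,\mathbf 1_{\{\tau(s)>k\}}\,(a_{k+1}(s)-2)\,d\mu(s).$$

Let $N=\lfloor1/\alpha\rfloor$ and $\theta=N/(N+1)$. If $s\ge\alpha$ and $\tau(s)>k$, then $a_1(s),\dots,a_{k+1}(s)\le N$. By (1), this event has Lebesgue measure at most $\theta^{k+1}$. By (3), the $(i,k)$ integrand therefore has $L^1$ norm at most $N\theta^{i+k}$.

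So we may multiply by $(-1)^j$ and sum under the integral. The sum over $i$ gives $V_s(s)$, and the sum over $k$ gives $D(s)$. ∎

Consequently $h$ is absolutely continuous on each $[\delta,1]$, and almost everywhere
$$h'=\rho D,\qquad\text{where }\ \rho=\frac{\pi^2w}{6A^2}=\frac6{\pi^2}h^2w.\tag{8}$$
By (6) and the bounds on $w$,
$$\rho(s)\asymp(1+L(s))^{-2}\ \text{ on }(0,1],\qquad \rho(s)\sim\frac{\pi^2}{3L(s)^2}\ \text{ as }s\to0.\tag{9}$$

## 4. The average size of $D$

For $N\ge1$ put
$$\sigma(x)=\inf\{k\ge1:a_k>N\},\qquad H_N(x)=\sup_{0\le k<\sigma(x)}|D_k(x)|.$$
By (1), $\mathbb P_0(\sigma>k)\le(N/(N+1))^k$.

The triangle inequality gives only $\int H_N=O(N\log(N+1))$, which is too weak for Theorems A and B. We remove the logarithm by using the alternating signs, through Gordin's martingale–coboundary decomposition.

**Lemma 5.** $\int_0^1H_N\,dx\le CN$.

*Proof.* Let $b_k=\min(a_k,N)$ and
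$$u(y)=\mathbb E_yb_1=\sum_{b=1}^N\frac{1+y}{b+y}.$$
The function $u$ is monotone, with values in $[0,2\log(N+1)]$. Let $\bar u$ be its $\mu$-average. The function $U^j(u-\bar u)$ has average zero, so by Lemma 1 its supremum norm is at most $2^{1-j}\log(N+1)$. Hence
$$\psi=\frac{\bar u}2+\sum_{j\ge0}(-U)^j(u-\bar u)$$
satisfies $\psi+U\psi=u$ and $\|\psi\|_\infty\le5\log(N+1)$.

Work under $\mathbb P_0$, with $\mathcal F_k$ generated by $a_1,\dots,a_k$. Put
$$\xi_k=b_k-\psi(y_{k-1})-\psi(y_k).$$
Then $\mathbb E(\xi_k\mid\mathcal F_{k-1})=0$. By (1),
$$\mathbb E(b_k^2\mid\mathcal F_{k-1})\le\sum_{b=1}^N(2b-1)\frac2{b+1}\le4N,$$
so $\mathbb E(\xi_k^2\mid\mathcal F_{k-1})\le CN$.

Thus $X_k=\sum_{i\le k}(-1)^{i-1}\xi_i$ is a martingale. Since $\sigma$ is a stopping time with $\mathbb E\sigma\le N+1$, Doob's inequality gives
$$\mathbb E\max_{k\le\sigma}X_k^2\le4CN(N+1).$$
The $\psi$-terms in $X_k$ telescope, so $|D_k-X_k|\le2+2\|\psi\|_\infty$ for $k<\sigma$. The Cauchy–Schwarz inequality finishes the proof. ∎

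**Proposition 6.** *Let $0<\gamma\le\frac14$, and let $J\subset[\gamma,1]$ be an interval of length $t>0$. Then*
$$\frac1t\int_J|D|\,ds\le\Big(\frac1{2\gamma L(\gamma)}+3\Big)L(t)+\frac C\gamma .$$

*Proof.* Let $N=\lfloor1/\gamma\rfloor$. For irrational $s\in J\setminus\mathcal E$, let $n=n(s)\ge1$ be the first index with $q_n^2\ge1/t$. The digits $a_1,\dots,a_{\tau(s)}$ of $s$ are at most $N$, and $|a-2|\le a$ for $a\geq1$. Whether $\tau(s)\le n$ or $\tau(s)>n$, it follows that
$$|D(s)|\le\sum_{i<n}\min(a_i,N)+N+H_N(s_n).$$

Since $a/\log a$ increases for $a\ge3$, every positive integer $a$ satisfies
$$\min(a,N)\le2+\frac{\log a}{\gamma L(\gamma)}.$$
From $q_{n-1}^2<1/t$ we get $\sum_{i<n}\log a_i\le\frac12L(t)$ and $2(n-1)\le2+3L(t)$. Therefore
$$\sum_{i<n}\min(a_i,N)\le2+3L(t)+\frac{L(t)}{2\gamma L(\gamma)} .$$

The distinct cylinders of the words $(a_1,\dots,a_{n(s)})$ have disjoint interiors. Each meets $J$ and has length at most $t$, so their total length is at most $3t$. On each of them, the conditional law of $s_n$ has density at most $2$. Lemma 5 now gives $\int_JH_N(s_{n(s)})\,ds\le CNt$. ∎

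## 5. Proofs of Theorems A and B

### The upper bound in Theorem A

For $m=2,3$ let $\varphi_m(\gamma)=\gamma^{-1}(3+L(\gamma))^{-m}$. Both functions decrease on $(0,1]$ and tend to $\infty$ at $0$.

Let $J=[\gamma,\gamma+t]\subset(0,1]$ with $t\le\min(\gamma,\frac14)$, so that $J\subset[\gamma,2\gamma]$. Apply Proposition 6 with $\min(\gamma,\frac14)$ in place of $\gamma$. With (8) and (9), this gives
$$\int_J|h'|\le\Big(\frac{\pi^2}6+\varepsilon(\gamma)\Big)\varphi_3(\gamma)\,tL(t)+C\varphi_2(\gamma)\,t,\tag{10}$$
where $\varepsilon\ge0$ is a bounded function of $\gamma$ alone that tends to $0$ as $\gamma\to0$.

Let $0<t\le\delta\le\frac14$. Any two points of $[\delta,1]$ at distance at most $t$ lie in such an interval $J$ with $\gamma\ge\delta$. Take the supremum of the right side of (10) over $\gamma\ge\delta$.

The first term is at most $C\Phi(\delta,t)$. As $\delta\to0$ it is at most $(\pi^2/6+o(1))\Phi(\delta,t)$, because $\varepsilon(\gamma)\to0$ and $\varphi_3(\delta)\to\infty$. The second term is at most $C\Phi(\delta,t)L(\delta)/L(t)$. This proves both upper estimates.

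### The lower bound in Theorem A

Comparing first digits gives the following fact for irrational $s$:
$$s=[0;M+1,a_2,\dots,a_n,M+2,\dots],\quad a_2,\dots,a_n\le M\quad\Longrightarrow\quad\tau(s)=n.\tag{11}$$

Let $M=\lfloor1/\delta\rfloor-2\ge2$. For $k\ge1$, let $I_k$ be the cylinder of the word
$$\big(M+1,\,1,\,(M,1)^{k-1},\,M+2\big).$$
Then $I_k\subset[\frac1{M+2},\frac1{M+1}]\subset[\delta,2\delta]$. By (11), almost everywhere on $I_k$ we have $\tau=2k$ and $D=k(M-1)+1$. The denominator of the word is at most $(2/\delta)^k\cdot\frac5{4\delta}$, so $|I_k|\ge(\delta/2)^{2k+2}$.

*Case $t\le(\delta/2)^4$.* Take
$$k=\Big\lfloor\frac{L(t)}{2\log(2/\delta)}\Big\rfloor-1\ge1 .$$
Then $|I_k|\ge t$, so (8) gives
$$\omega(\delta,t)\ge t\,k\,(M-1)\inf_{[\delta,2\delta]}\rho .$$
By (9), the right side is at least $c\,\Phi(\delta,t)$. When $\delta\to0$ and $L(t)/L(\delta)\to\infty$, it is asymptotic to
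$$t\cdot\frac{L(t)}{2L(\delta)}\cdot\frac1\delta\cdot\frac{\pi^2}{3L(\delta)^2}=\frac{\pi^2}6\,\Phi(\delta,t).$$

*Case $(\delta/2)^4<t\le\delta$.* Here $\Phi(\delta,t)\asymp t/(\delta L(\delta)^2)$. By (6), $A(\delta)-A(2\delta)\to\frac12\log2$ as $\delta\to0$. So there is an absolute $\delta_0\in(0,\frac14]$ such that
$$h(2\delta)-h(\delta)\ge c/L(\delta)^2\qquad\text{for }\delta\le\delta_0.$$
Dividing $[\delta,2\delta]$ into at most $2\delta/t$ intervals of length at most $t$ gives $\omega(\delta,t)\ge c\,\Phi(\delta,t)$.

For $\delta>\delta_0$, the function $\Phi$ is bounded. Also $\omega(\delta,t)\ge\omega(\frac14,(\delta_0/2)^4)$, which is positive by the first case. Theorem A follows. ∎

### Proof of Theorem B

The derivative formula is (8), and the expansion at $0$ is (6). In particular $h(0+)=0$.

Taking $t=\gamma=2^{-m}$ with $m\ge2$ in (10) gives
$$\int_{2^{-m}}^{2^{1-m}}|h'|\le\frac C{m^2}.$$
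Thus $h'\in L^1[0,1]$. Since $h$ is continuous at $0$ and absolutely continuous on each $[\delta,1]$, it is absolutely continuous on $[0,1]$.

On $[\delta,1]$ we have $|D|\le N\sigma$ with $N=\lfloor1/\delta\rfloor$. Since $\sigma$ has exponential tails, $h'\in L^p[\delta,1]$ for all $p<\infty$. ∎

## 6. Proof of Theorem C

For irrational $x$, let $z_k(x)=[0;\overline{a_k,\dots,a_1}]$ be the fixed point of $f_k:=f_{(a_k,\dots,a_1)}$ in $(0,1)$. The function $f_k(s)-s$ is strictly decreasing on $[0,1]$. So $f_k(s)<s$ if and only if $z_k<s$.

Since $y_k=f_k(s)$ when $y_0=s$, definition (7) becomes
$$w(s)=\int_{Y(s)}\frac{dx}{(1+sx)^2},\qquad Y(s)=\{x:\ \ell_s(x)\text{ is finite and odd}\},$$
where $\ell_s(x)=\inf\{k\ge1:z_k(x)<s\}$.

**Lemma 7.** *The function $w$ has one-sided limits at every point of $(0,1)$, and it is continuous at every point that is not $G$-periodic. The set $Y(s)$ is constant on each matching interval.*

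*Proof.* Almost every $x$ has unbounded digits, and then $\inf_kz_k(x)=0$. For such $x$, the integer-valued function $s\mapsto\ell_s(x)$ is finite and monotone. It is locally constant away from the periodic points $z_k(x)$. Dominated convergence gives the first two claims.

Next, $\ell_s(x)>n$ if and only if $s\le z$, where $z=\min(z_1,\dots,z_n)$. Say $z=z_m$. The $G$-orbit of $z$ consists of the points $f_k(z)$ with $1\le k\le m$. Each of these is at least $z$, because $z\le z_k$. Hence $z\in\mathcal E$. So the condition $s\le z$ does not change as $s$ moves within a matching interval. ∎

**Part 1.** We show that $D$ is constant on the irrationals near each $r\in(0,1)\setminus\mathcal E$.

If $r$ is irrational, then $r_k>r$ for $1\le k<\tau(r)$, since equality would put $r$ in $\mathcal E$. Also $r_{\tau(r)}<r$. These strict inequalities and the first $\tau(r)$ digits persist near $r$.

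Now let $r=[0;a_1,\dots,a_n]$ with $a_n\ge2$. Near $r$, the first $n-1$ digits are constant and $G,\dots,G^{n-1}$ are continuous. Also $r_k\ne r$ for $k\ge1$. If $r_k<r$ for some $k<n$, we conclude as before.

Otherwise, each irrational close to $r$ has one of the forms
$$[0;a_1,\dots,a_n,b,\dots]\qquad\text{or}\qquad[0;a_1,\dots,a_n-1,1,b,\dots]$$
with $b$ large. Then $\tau=n$ or $\tau=n+1$, respectively. The two values of $D$ agree, because $(a_n-3)-(1-2)=a_n-2$.

By connectedness, $D$ is a constant $d(I)$ on $I$. By Proposition 4 and Lemma 7, there is a fixed set $Y\subset[0,1]$ such that
$$A(s)=\text{const}-d(I)\int_Y\frac{s}{1+sx}\,dx\qquad(s\in I).$$
The right side is holomorphic on $\mathbb C\setminus(-\infty,-1]$ and positive on $\overline I$. So $h=\pi^2/(6A)$ extends as claimed.

**Part 2.** Here implied constants may depend on $\eta$. By (F2), $\eta\in\mathcal E$ is periodic. Let $p$ be its least period, $S$ the word of its first $p$ digits, and $\Lambda=|(G^p)'(\eta)|>1$. Write $d=d(I)$.

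Choose $\epsilon>0$ such that $[\eta-\epsilon,\eta+\epsilon]$ lies in the interior of the cylinder of $S$, and $G^i>\eta+\epsilon$ on this interval for $0<i<p$. On this interval $G^p$ is the inverse of $f_S$, so it moves points away from $\eta$.

Suppose $p$ is odd. Then an irrational $s<\eta$ close to $\eta$ has $s_p>\eta$ and $s_{2p}<s$. So $\tau(s)=2p$ and $d=D_p(\eta)-D_p(\eta)=0$, a contradiction. Hence $p$ is even, such $s$ have $\tau(s)=p$, and $d=D_p(\eta)$.

Let $K=(\eta+\epsilon,G^p(\eta+\epsilon)]$. The intervals $K_m=f_S^m(K)$, $m\ge1$, partition $(\eta,\eta+\epsilon]$. For irrational $s\in K_m\setminus\mathcal E$ we have $s<s_p<\dots<s_{mp}$, and the intermediate iterates exceed $\eta+\epsilon$. Thus $\tau(s)>mp$, and
$$|D(s)-md|\le H_N(s_{mp}),\qquad N=\lfloor1/\eta\rfloor .$$

On $[0,1]$, the derivative of $f_S^m$ is within a factor $4$ of $\Lambda^{-m}$. Hence $s-\eta\asymp\Lambda^{-m}$ on $K_m$, and Lemma 5 gives $\int_{K_m}|D-md|=O(\Lambda^{-m})$. Summing over the $K_m$ that meet $(\eta,\eta+t]$, we obtain
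$$\int_\eta^{\eta+t}\Big|D(s)-\frac{d\,L(s-\eta)}{\log\Lambda}\Big|\,ds=O(t).$$
By (8) and Lemma 7, $h(\eta+t)-h(\eta)\sim\kappa\,tL(t)$, where
$$\kappa=\frac{6\,h(\eta)^2\,w(\eta+)\,d}{\pi^2\log\Lambda}\ne0.\tag{12}$$

For example, $\eta=[0;\overline{2,1}]=(\sqrt3-1)/2$ has $d=1$ and $\Lambda=(2+\sqrt3)^2$.

**Part 3.** Let $Z$ be the set of endpoints $\eta$ covered by Part 2. If $\alpha\in\overline Z$, then Theorem A and Part 2 give the second alternative.

Otherwise, choose a closed interval $J\subset(0,1)$ that contains $\alpha$ in its interior and misses $Z$. Any matching interval $I$ that meets $J$ and has $d(I)\ne0$ must contain the right endpoint of $J$. So there is at most one such $I$. On the rest of $J$ we have $h'=0$ almost everywhere, so $h$ is constant there by absolute continuity. Part 1 now gives the first alternative.

**Part 4.** Fix $M\ge2$, and let $\alpha=[0;M+1,a_2,a_3,\dots]$ with $a_i\le M$ for all $i\ge2$. This point is not periodic, so $\rho$ is continuous and positive at $\alpha$.

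For even $n\ge2$ and $b\in\{1,2\}$, let $I_{n,b}$ be the cylinder of
$$(M+1,a_2,\dots,a_n,b,1,M+2).$$
By (11), $D=D_n(\alpha)+b-1$ almost everywhere on $I_{n,b}$. This interval lies within distance $q_n(\alpha)^{-2}$ of $\alpha$, and its length is at least $c(M)\,q_n(\alpha)^{-2}$.

If $h$ were differentiable at $\alpha$, the average of $h'=\rho D$ over $I_{n,b}$ would therefore tend to $h'(\alpha)$. Along even $n$ we would get
$$D_n(\alpha)+b-1\to h'(\alpha)/\rho(\alpha)$$
for both $b=1$ and $b=2$, which is impossible.

So $h$ is not differentiable at any such $\alpha$. By (F3), the dimension of the set of these $\alpha$ tends to $1$ as $M\to\infty$. ∎
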